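# A short proof that the deferred-revelation auction is credible for matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganesh and Zhang proved that the deferred-revelation auction over a public ledger is truthful, revenue-optimal and credible for matroids, when values are $\alpha$-strongly regular and the collateral is large enough. We give a proof of about a page that uses only the greedy algorithm, Myerson's theorem and an elementary tail estimate. It covers their full range of collaterals and the same auctioneer deviations. A short addition lowers the collateral for $n$ bidders from $O_\alpha(n^{(1-\alpha)/\alpha})$ to $O_\alpha(n^{1-\alpha})$ times the largest reserve, and we show that this order is optimal.

## 1. Known results and what is new

An auction is *credible* if the auctioneer cannot gain by deviating from it [AL20]. In the deferred-revelation auction (DRA), bidders commit to their bids and later open them. An unopened bid forfeits a collateral $f$.

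For one item, Ferreira and Weinberg [FW20] proved that the DRA is credible for monotone hazard rate (MHR) distributions. Chitra, Ferreira and Kulkarni [CFK24] extended this to i.i.d. $\alpha$-strongly regular values, using a public ledger.

The best previous result is the main theorem of Ganesh and Zhang [GZ25, §5]. It allows any matroid and $n$ independent, non-identical values. With $r$ the largest monopoly reserve, it says that the DRA is credible if $f\ge r$ and either $\alpha=1$ (the MHR case), or $0<\alpha<1$ and

$$
\frac1\alpha\left(\frac{r}{(1-\alpha)f+\alpha r}\right)^{1/(1-\alpha)}\frac fr\le\frac1n. \tag{GZ}
$$

For $\alpha<1$, the requirement $f\ge r$ is stated in their proof, and their §6.2 shows that it cannot be dropped. The theorem has since been applied in [L+26]. I know of no proof other than the original.

We prove the following.

**Theorem 1.** *Consider a matroid environment with $n$ independent $\alpha$-strongly regular values whose monopoly reserves are at most $r$. The DRA over a public ledger is truthful, revenue-optimal and credible if $\alpha=1$ and $f\ge r$, or if $0<\alpha<1$ and*

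$$
\lambda^{\alpha/(1-\alpha)}\ge \frac n\alpha,\qquad\text{where }\ \lambda=\alpha+(1-\alpha)\frac fr. \tag{1}
$$

This contains the theorem of [GZ25]. Indeed, $f\ge r$ gives $\lambda\le f/r$, and replacing the factor $f/r$ by $\lambda$ in (GZ) gives (1).

**What is simpler.** The proof in [GZ25, §§4–5, Appendices A and B.1] uses the symmetric basis-exchange theorem for subsets. For $\alpha<1$, it splits into cases according to whether a critical bid exceeds $f$ and whether the bidder can displace a fake bid. It then compares with a digital-goods auction, proves a monotonicity lemma to handle different reserves, and constructs an auxiliary randomized mechanism whose feasibility must be checked.

We need none of these steps. We consider the set $L$ of real bidders who lose when every bid is opened, but who could individually be added to the real winners under the *true* constraint. Only these bidders can make concealment profitable. The new observation is that membership in $L$ merely truncates a bidder's value from above, and such truncation preserves the tail bound. One integration then finishes the proof.

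Several ingredients come from earlier work. The comparison with the outcome in which all bids are opened is from [FW20]. Parts (a) and (b) of Lemma 1 appear in [GZ25]. Losing a factor $n$ by comparing with a single bidder is from [CFK24, GZ25]. Inequality (2) and the untruncated tail bound are standard [HR09, CR14, FW20]. All of these are proved here.

Sections 2 and 3 contain the complete proof of Theorem 1. The remaining sections are supplements. Section 4 determines the optimal order of the collateral, and Section 5 applies the same method to the ascending version of the auction.

## 2. The model

We use the model of [GZ25, §3].

**Values.** The real bidders are $N=\{1,\dots,n\}$, and $\mathcal F$ is the matroid of sets that can be served. The values $v_i$ are independent. Each has a positive density $g_i$ on an interval of $[0,\infty)$. Put

$$
S_i(t)=\Pr(v_i>t),\qquad \varphi_i(t)=t-\frac{S_i(t)}{g_i(t)},\qquad \varphi(I)=\sum_{i\in I}\varphi_i(v_i).
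$$

The distribution is *$\alpha$-strongly regular* if $\varphi_i(t)-\varphi_i(s)\ge\alpha(t-s)$ for all $s\le t$ in its support. Its monopoly reserve is $r_i=\inf\{t:\varphi_i(t)\ge0\}\le r$. Letting $s$ decrease to $r_i$ gives

$$
\varphi_i(t)\ge\alpha(t-r)\qquad\text{for all }t>r\text{ in the support.} \tag{2}
$$

**The auction.**

1. The real bidders commit to their bids. Without learning these, the auctioneer commits to any finite number of fake bids. Let $U\supseteq N$ index all the bids. The auctioneer declares any matroid on $U$ and a distribution for each member of $U$. The declared distribution assigns each bid a *score*, its declared (ironed) virtual value. We use only that the score is a nondecreasing function of the bid.
2. The real bids are opened. After seeing them, the auctioneer conceals any set $C$ of fake bids, opens the others, and forfeits $f|C|$.
3. The ledger selects an independent set of opened bids with maximum total score, breaking ties lexicographically. Each winner pays its *critical bid*, the infimum of the bids with which it would have won against the other opened bids.

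The selection in step 3 is the greedy algorithm [E71]. Call a bid *eligible* if its score is nonnegative. (Excluding zero scores would change nothing below.) Scan the eligible bids by decreasing score, with ties in a fixed order, and accept each bid that keeps the accepted set independent in the declared matroid. Write $G(X)$ for the output when only the bids in $X\subseteq U$ take part.

The real winners are $A=N\cap G(U\setminus C)$. The auctioneer must ensure that $A\in\mathcal F$ for every profile of bids. We assume no other relation between $\mathcal F$ and the declared matroid. The net revenue $R$ is the total payment of $A$ minus $f|C|$. By conditioning on the auctioneer's coins, we may assume its strategy is deterministic.

**Myerson's theorem** [M81]. An allocation rule is *monotone* if a winner who raises its bid still wins. With critical-bid payments, a monotone rule $W$ is truthful and has expected revenue at most $\mathbb E\,\varphi(W)$. For regular distributions, the rule that maximizes $\varphi$ is revenue-optimal and earns

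$$
\mathrm{OPT}=\mathbb E\max_{I\in\mathcal F}\varphi(I).
$$

An honest auctioneer runs exactly this optimal auction, so the DRA is truthful and revenue-optimal. It remains to prove *credibility*: against truthful bidders, every strategy of the auctioneer has $\mathbb E R\le\mathrm{OPT}$.

## 3. Proof of Theorem 1

**Lemma 1.** *Let $C\subseteq X\subseteq U$.*

* *(a) $G(X)\setminus C\subseteq G(X\setminus C)$.*
* *(b) $|G(X\setminus C)\setminus G(X)|\le|C|$.*
* *(c) A winner who raises its bid still wins. If a loser lowers its bid, $G(X)$ does not change.*

*Proof.* At each moment, the accepted bids form a maximal independent subset of the scanned bids, so the two sets have the same span. Hence an eligible bid $e$ wins exactly when it is not spanned by the bids scanned before it. Deleting other bids, or raising $e$, only shrinks that set. This proves (a) and the first half of (c).

It follows that a loser $e$ who lowers its bid still loses, and the output is $G(X\setminus\{e\})$ both times.

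Finally, $|G(X)|$ is the rank of the eligible bids in $X$, so $|G(X\setminus C)|\le|G(X)|$. By (a), at most $|C|$ old winners disappear. So at most $|C|$ new ones appear. ∎

For $\alpha<1$, put

$$
\kappa=\frac1{1-\alpha},\qquad Y_i=\alpha+(1-\alpha)\frac{v_i}r .
$$

**Lemma 2.** *Let $J\subseteq[0,\infty)$ be downward closed. For $1\le y\le z$,*

$$
\Pr(Y_i>z,\ v_i\in J)\le (y/z)^{\kappa}\,\Pr(Y_i>y,\ v_i\in J).
$$

*Proof.* By (2), for almost every $t>r$ with $S_i(t)>0$,

$$
(\log S_i)'(t)=-\frac1{t-\varphi_i(t)}\le-\frac1{(1-\alpha)t+\alpha r}.
$$

Integrating gives $\Pr(Y_i>z)\le\rho\Pr(Y_i>y)$, where $\rho=(y/z)^\kappa\le1$. Let $\delta=\Pr(v_i\notin J)$. Then

$$
(\Pr(Y_i>z)-\delta)^+\le\rho\,(\Pr(Y_i>y)-\delta)^+ .
$$

Since $J$ is downward closed, this is the claimed inequality. ∎

In particular, all values have finite means. This includes MHR values, which are also $\tfrac12$-strongly regular.

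**Proof of Theorem 1.** Let $W=N\cap G(U)$ be the real winners if nothing is concealed, and let $\beta_i$ be their critical bids in that case.

By Lemma 1(a), $W\subseteq A$, so $W\in\mathcal F$. Applying Lemma 1(a) to each possible bid of $i\in W$ shows that $i$ actually pays at most $\beta_i$. Each bidder in $A\setminus W$ pays at most its value, and $|A\setminus W|\le|C|$ by Lemma 1(b). Therefore

$$
R\le\sum_{i\in W}\beta_i+\sum_{i\in A\setminus W}(v_i-f).
$$

The rule $W$ is monotone by Lemma 1(c), so Myerson's theorem gives

$$
\mathbb E R\le\mathbb E\Big[\varphi(W)+\sum_{i\in A\setminus W}(v_i-f)^+\Big]. \tag{3}
$$

*Case $\alpha=1$.* If $v_i>f$, then $v_i-f\le\varphi_i(v_i)$ by (2). So the bracket in (3) is at most $\varphi(I)$ for $I=W\cup\{i\in A:v_i>f\}$. This set is feasible because $I\subseteq A$. Hence $\mathbb E R\le\mathrm{OPT}$.

*Case $\alpha<1$.* Let

$$
L=\{i\in N\setminus W:\ W\cup\{i\}\in\mathcal F\}.
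$$

Since $W\subseteq A\in\mathcal F$, we have $A\setminus W\subseteq L$.

If $i\in L$ lowers its value, then $W$ does not change, by Lemma 1(c), so $i$ stays in $L$. Thus, with the other values fixed, $\{v_i:i\in L\}$ is downward closed. Apply Lemma 2 with $z=\lambda y$, noting that $\lambda\geq 1$ by (1), and average over the other values:

$$
\Pr(Y_i>\lambda y,\ i\in L)\le\lambda^{-\kappa}\Pr(Y_i>y,\ i\in L)\qquad(y\ge1).
$$

Integrating over $y\ge1$ gives

$$
\mathbb E\big[(Y_i-\lambda)^+\mathbf 1_{i\in L}\big]\le\lambda^{1-\kappa}\,\mathbb E\big[(Y_i-1)^+\mathbf 1_{i\in L}\big].
$$

Here $Y_i-\lambda=(v_i-f)/(\kappa r)$ and $Y_i-1=(v_i-r)/(\kappa r)$, and condition (1) says $\lambda^{1-\kappa}\le\alpha/n$. Sum over $i$, and bound the sum on the right by $n$ times its largest term. With $\max\emptyset=0$, we get

$$
\mathbb E\sum_{i\in L}(v_i-f)^+\le\mathbb E\max_{i\in L}\alpha(v_i-r)^+. \tag{4}
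$$

By (3), (4) and (2),

$$
\mathbb E R\le\mathbb E\Big[\varphi(W)+\max_{i\in L}\varphi_i(v_i)^+\Big]\le\mathrm{OPT}.
$$

The last step holds because $W$ is feasible, as is $W\cup\{i\}$ for every $i\in L$. ∎

## 4. The optimal order of the collateral

For fixed $\alpha<1$, the sufficient conditions in [CFK24, GZ25] require $f/r$ of order $n^{(1-\alpha)/\alpha}$. The correct order is $n^{1-\alpha}$. To my knowledge, both parts of the next theorem are new.

**Theorem 2.** *Let $0<\alpha<1$.*

* *(a) Theorem 1 remains true with $n$ replaced by $n^\alpha$ in (1). That is, $\lambda\ge\alpha^{-(1-\alpha)/\alpha}\,n^{1-\alpha}$ suffices.*
* *(b) There is $c_\alpha>0$ with the following property. For every $n$, there is a single-item instance with $n$ i.i.d. $\alpha$-strongly regular values and $r=1$ in which the DRA is not credible for any $f<c_\alpha n^{1-\alpha}$.*

For example, at $\alpha=\tfrac12$ the closed-form collateral in [CFK24, GZ25] is $8nr$, while part (a) gives $(4\sqrt n-1)r$.

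In both proofs, let $m=n^{1-\alpha}$, so that $m^\kappa=n$.

*Proof of (a).* Condition (1) was used only to obtain (4), so it suffices to prove (4). Write $\lambda=cm$. The hypothesis says $c^{\kappa-1}\ge1/\alpha$, and in particular $c\ge1$.

By induction along the scan, $G(U)=B$ holds exactly when $B$ is an independent set of eligible bids and every other eligible bid is spanned by the members of $B$ that precede it. Once $B$ and its bids are fixed, this imposes a separate downward-closed condition on the value of each real loser.

Now condition on $G(U)$ and on the values of the bidders in $W$. Then $L$ is fixed, and the values of its members are independent, each truncated from above. Assume $L\ne\emptyset$, since otherwise both sides of (4) contribute zero. Let $q_i(y)$ be the conditional probability that $Y_i>y$. By Lemma 2, for $i\in L$ and $1\le y\le z$,

$$
q_i(z)\le(y/z)^\kappa q_i(y),\qquad\text{and hence}\qquad q_i(y)\le y^{-\kappa}. \tag{5}
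$$

Fix $y\ge1$. Let $H_i$ count the $j\in L\setminus\{i\}$ with $Y_j>y$. It is independent of $Y_i$ and has mean at most $(n-1)y^{-\kappa}$. Still under the conditioning,

$$
\begin{aligned}
\Pr\Big(\max_{i\in L}Y_i>y\Big)
&=\sum_{i\in L}q_i(y)\,\mathbb E\frac1{1+H_i}
\ \ge\ \sum_{i\in L}q_i(y)\frac{y^\kappa}{y^\kappa+n-1}\\
&\ge\sum_{i\in L}q_i(y)\Big(\frac y{y+m-1}\Big)^{\kappa}
\ \ge\ c^\kappa\sum_{i\in L}q_i\big(c(y+m-1)\big).
\end{aligned}
$$

The first inequality is Jensen's. The second holds because $(y+m-1)^\kappa-y^\kappa\ge m^\kappa-1=n-1$ by convexity. The third is (5). Integrating over $y\ge1$ gives

$$
\mathbb E\max_{i\in L}(Y_i-1)^+\ge c^{\kappa-1}\,\mathbb E\sum_{i\in L}(Y_i-\lambda)^+ .
$$

Multiply by $\alpha\kappa r$, use $\alpha c^{\kappa-1}\ge1$, and remove the conditioning. This gives (4). ∎

*Proof of (b).* Take $S_i(t)=t^{-\kappa}$ for $t\ge1$. Then $\varphi_i(t)=\alpha t$ and $r=1$. With $V=\max_i v_i$, we have $\mathrm{OPT}=\alpha\,\mathbb E V$ and

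$$
\mathbb E V\ge m\Pr(V\ge m)=m\big(1-(1-1/n)^n\big)\ge m/2 .
$$

Put $\varepsilon=(1-\alpha)/8$. Choose a positive integer $K$, depending only on $\alpha$, such that $(K\varepsilon)^{1-\kappa}/(\kappa-1)\le\varepsilon$. Then

$$
\mathbb E(V-K\varepsilon m)^+\le n\int_{K\varepsilon m}^\infty t^{-\kappa}\,dt\le\varepsilon m .
$$

The auctioneer submits the fake bids $1+j\varepsilon m$ for $1\le j\le K$. It declares a single item and the same distribution for all bids, and it conceals the fake bids above $V$. Almost surely the highest real bidder wins and pays at least $\min(V,K\varepsilon m)-\varepsilon m$. Therefore

$$
\mathbb E R-\mathrm{OPT}\ge(1-\alpha)\,\mathbb E V-2\varepsilon m-Kf\ge2\varepsilon m-Kf .
$$

Take $c_\alpha=2\varepsilon/K$. ∎

## 5. The ascending auction

Ganesh and Zhang also extend the ascending DRA of [EFW22] to matroids and arbitrary independent distributions. Their credibility proof [GZ25, Appendix B.5] passes through six lemmas on bidders' responses and undominated deviations. Lemma 1 gives a direct argument. As in [AL20, EFW22, GZ25], the aim is to bound a deviation by a truthful mechanism.

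The commitment stage is as before, but bids are opened over finitely many levels, governed by a clock $p_1<p_2<\cdots$.

* At level $k$, each active bid with score below $p_k$ must open and become inactive.
* Having seen the real bids opened so far, the auctioneer aborts a set $C_k$ of unopened fake bids. A bid that does not open at its proper level is treated as aborted when this is detected.
* The clock stops, by a rule depending on the public history, only when the active bids are independent in the declared matroid. In one *final level*, all active bids then open or abort.
* The outcome is the greedy set of the bids never aborted, with critical-bid payments. The set $A$ of real winners must lie in $\mathcal F$.

An honest run implements Myerson's optimal auction. We assume the following deposit condition.

> **(D)** A bid aborted at level $k$ forfeits at least the value of each real bidder who opened at a non-final level $\le k$.

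This is the stated purpose of the deposit schedule in [GZ25, §7], and their formula ensures it for $k\ge2$. Their initial deposit is only $r$, so for $k=1$ we assume explicitly that it also covers the first clock step.

**Theorem 3.** *Under (D), for arbitrary independent value distributions, no strategy in the ascending DRA earns more in expectation than the optimal truthful auction.*

*Proof.* Let $U_k$ be the set of bids not aborted before level $k$, and let $U_\infty$ be the set never aborted. Let $\ell(i)$ be the level at which the real bidder $i$ opens. Define

$$
W=\{i\in N:\ i\in G(U_{\ell(i)})\}.
$$

By Lemma 1(a), $W\subseteq A$, so $W$ is feasible.

Fix the other values. Suppose that $i\in W$ when it bids $z$, and that it then opens at level $\ell$. Consider a second run in which it bids $v_i\ge z$. The two runs agree before level $\ell$, because the bid is still hidden. So they have the same $U_\ell$, and $\ell(i)\ge\ell$ in the second run.

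By Lemma 1(a), bidder $i$ with bid $z$ would win in every set $U_k$ of the second run with $k\ge\ell$. Taking $k=\ell(i)$ and using Lemma 1(c) shows that $W$ is monotone. Taking $k=\infty$ shows that $i$ actually pays at most $z$. Hence each member of $W$ pays at most its critical bid under the feasible monotone rule $W$. The expected total of these payments is at most the optimal revenue.

It remains to offset the payments of $A\setminus W$. Suppose $i\in A$ opens at the final level. Then $i$ and all bids preceding it in $U_{\ell(i)}$ were active when the clock stopped. They form an independent set, so $i\in W$.

Thus each $i\in A\setminus W$ opens at a non-final level. It loses in $U_{\ell(i)}$ and wins in $U_\infty$, so it belongs to $G(U_{k+1})\setminus G(U_k)$ for some $k\ge\ell(i)$. By Lemma 1(b), at most $|C_k|$ bidders do so for each $k$. Each pays at most its value, so by (D) their payments total at most the deposits forfeited at level $k$. ∎
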